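\documentclass[reqno]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\Loc{{\mathrm{loc}}}
\newcommand\Ens{{\mathcal E}}
\newcommand\Nl{{\mathcal N}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\goto{\mathop{\longrightarrow}}
\newcommand\Step[1]{\medskip\noindent{\bf Step~#1.}\quad}
\newcommand\Case[1]{\medskip\noindent{\bf Case~#1.}\quad}

\begin{document}

\title[Persistent singularities by monotone iteration]
{Persistent singularities for the nonlinear heat equation by monotone iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35K91; secondary 35K58, 35A01, 35A21, 35B51, 35C06}

\keywords{Nonlinear heat equation, sign-changing solutions, persistent
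singularities, supersolutions, monotone iteration}

\begin{abstract}
We consider the equation $\partial_t u=\Delta u+|u|^\alpha u$ on $\R^N$, $N\ge 3$.
For $\frac{2}{N-2}<\alpha<\alpha_0=\frac{4}{N-4+2\sqrt{N-1}}$, Cazenave, Dickstein,
Naumkin and Weissler proved that a standing singularity of order $|x|^{-\frac2\alpha}$
survives, for a short time, any bounded change of the initial value away from the
origin. No sign condition is required. We give a short, elementary proof of their
theorem. It rests on one explicit supersolution and on the Gauss kernel, and makes no
use of the semigroup of the heat equation with inverse square potential. The same
argument covers the endpoint $\alpha=\alpha_0$.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with solutions of
\begin{equation}\label{NLH}
\partial_t u=\Delta u+|u|^\alpha u
\end{equation}
on $\R^N$ that may change sign and that remain singular at $x=0$ for positive time.
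Our standing assumption is
\begin{equation}\label{fAlpha}
N\ge 3,\qquad \frac{2}{N-2}<\alpha\le\alpha_0=\frac{4}{N-4+2\sqrt{N-1}},
\end{equation}
and we use the notation
\begin{equation}\label{fConst}
\beta=\frac2\alpha\Bigl(N-2-\frac2\alpha\Bigr),\quad
\lambda=(\alpha+1)\beta,\quad
\eta=\frac{N-2}{2}-\sqrt{\frac{(N-2)^2}{4}-\lambda}.
\end{equation}
(These numbers are positive, see Lemma~\ref{eExp}.)

The model for such solutions is the steady state
$\beta^{\frac1\alpha}|x|^{-\frac2\alpha}$. Linearizing \eqref{NLH} there produces the
potential $\lambda|x|^{-2}$, and $\lambda$ reaches the Hardy constant
$\frac{(N-2)^2}{4}$ when $\alpha=\alpha_0$. For $\alpha<\alpha_0$, Sato and
Yanagida~\cite{SY1,SY2} used comparison arguments to construct positive solutions with
a singularity of this type, which may even move. Sign-changing self-similar solutions
with the same singularity were found by Cazenave, Dickstein, Naumkin and
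Weissler~\cite{CDNW1}. In~\cite{CDNW3}, these authors went beyond the stationary and
self-similar cases by means of a perturbation theorem,
\cite[Theorem~1.1]{CDNW3}.

Our aim is to give a simpler proof of that theorem. We obtain it in the following,
slightly more general, form. Here and below,
$Q_T=(0,T)\times(\R^N\setminus\{0\})$.

\begin{thm}\label{eMain}
Assume \eqref{fAlpha}, and let $S,\rho,\delta>0$. Suppose that $U\in C(Q_S)$ obeys the
bound
\begin{equation}\label{fHyp}
\bigl|\,|x|^{\frac2\alpha}U(t,x)-\beta^{\frac1\alpha}\bigr|
\le C\Bigl[\Bigl(\frac{|x|}{|x|+\sqrt t}\Bigr)^\rho+|x|^{\frac2\alpha}\Bigr]
\quad\text{on }Q_S,
\end{equation}
and that $U(t)$ has a limit $U_0$ in $L^1_\Loc(\R^N)$ as $t\to0$. Let
\begin{equation}\label{fData}
u_0\in L^1_\Loc(\R^N)\cap L^\infty(\{|x|>\delta\}),\qquad
u_0=U_0\ \text{ a.e. on }\{|x|<\delta\}.
\end{equation}
Then, for some $T\in(0,S)$, there is a function
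$u\in L^{\alpha+1}_\Loc((0,T)\times\R^N)\cap C(Q_T)$ such that
\begin{gather}
\partial_tu-\Delta u-|u|^\alpha u=\partial_tU-\Delta U-|U|^\alpha U
\quad\text{in }{\mathcal D}'((0,T)\times\R^N),\label{fEq}\\
u(t)\goto_{t\to0}u_0\quad\text{in }L^1_\Loc(\R^N),\label{fInit}\\
|u(t,x)-U(t,x)|\le C(1+|x|^{-\eta})\quad\text{on }Q_T.\label{fBound}
\end{gather}
\end{thm}

\begin{rem}\label{eRem}
\begin{enumerate}[{\rm (i)}]
\item In \cite{CDNW3} it is assumed that $\alpha<\alpha_0$, and that $\rho$ has the
particular value
\begin{equation}\label{fRho}
\rho_0=\frac2\alpha-\frac{N-2}{2}-\sqrt{\frac{(N-2)^2}{4}-\lambda},
\end{equation}
which is positive by Lemma~\ref{eExp}. The further assumption
$U\in L^{\alpha+1}_\Loc((0,S)\times\R^N)$ made there is implied by \eqref{fHyp}, since
$2+\frac2\alpha<N$.

\item Equation \eqref{fEq} says that $w=u-U$ solves
\begin{equation}\label{fEqw}
\partial_tw-\Delta w=\Nl(w),\qquad \Nl(w)=|U+w|^\alpha(U+w)-|U|^\alpha U,
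\end{equation}
which is the equation solved in \cite[Section~5]{CDNW3}. (In the statement of
\cite[Theorem~1.1]{CDNW3}, arXiv version, the term
$\partial_tU-\Delta U-|U|^\alpha U$ is misprinted with the opposite sign. The proof
given there yields \eqref{fEq}.) When $U$ solves \eqref{NLH}, this term vanishes and
$u$ solves \eqref{NLH}.

\item Because $\eta<\frac2\alpha$, estimates \eqref{fHyp} and \eqref{fBound} give
\begin{equation}\label{fSing}
|x|^{\frac2\alpha}u(t,x)\goto_{x\to0}\beta^{\frac1\alpha},\qquad 0<t<T.
\end{equation}
The proof shows in fact that $|u-U|\le Ce^{-c^2/t}|x|^{-\eta}$ for
$0<|x|\le\frac\delta2$, where $c>0$.
\end{enumerate}
\end{rem}

For completeness, we also derive the applications to stationary and self-similar
solutions, which for $\alpha<\alpha_0$ are due to~\cite[Theorems~1.3 and~1.4]{CDNW3}.

\begin{thm}\label{eAppl}
Assume \eqref{fAlpha}. Let $a\in\{0,1\}$, and let $f\in C^2(0,\infty)$ satisfy
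\begin{equation}\label{fProf}
f''+\Bigl(\frac{N-1}{r}+\frac{ar}{2}\Bigr)f'+\frac a\alpha f+|f|^\alpha f=0,
\qquad r^{\frac2\alpha}f(r)\goto_{r\to0}\beta^{\frac1\alpha}.
\end{equation}
If $a=0$, set $U(t,x)=U_0(x)=f(|x|)$. If $a=1$, then $r^{\frac2\alpha}f(r)$ has a
finite limit $\mu$ as $r\to\infty$, and we set
$U(t,x)=t^{-\frac1\alpha}f(|x|/\sqrt t)$ and $U_0(x)=\mu|x|^{-\frac2\alpha}$.
In both cases, for every $\delta>0$ and every $u_0$ as in \eqref{fData}, equation
\eqref{NLH} has a distributional solution
$u\in L^{\alpha+1}_\Loc((0,T)\times\R^N)\cap C(Q_T)$, for some $T>0$, that satisfies
\eqref{fInit}, \eqref{fBound} and \eqref{fSing}.
\end{thm}

Profiles $f$ that change sign are provided by \cite[Corollary~6.2]{CDNW3} for $a=0$
and by \cite[Theorem~1.3]{CDNW1} for $a=1$.

Let us compare our argument with that of \cite{CDNW3}, which is the only earlier proof
we know. There, the term $\lambda|x|^{-2}w$ is moved to the left-hand side of
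\eqref{fEqw}, and a contraction is built on the semigroup generated by
$\Delta+\lambda|x|^{-2}$. This calls for the kernel bounds of \cite{LS,MS,MT}, for
weighted estimates of the Duhamel term, for a weight assembled from dyadic cut-offs as
in~\cite{CDNW2}, and for an approximation argument to recover the equation across
$x=0$.

We need none of these. The function $\Nl(w)$ is increasing in $w$, whatever the signs
of $U$ and $w$. Thus \eqref{fEqw} can be solved by monotone iteration with the ordinary
heat semigroup, once we have a function $\Theta>0$ that dominates the initial value
and satisfies
\begin{equation*}
\partial_t\Theta-\Delta\Theta\ge V\Theta,\qquad V=(\alpha+1)(|U|+\Theta)^\alpha.
\end{equation*}
Near the origin we take a multiple of
\begin{equation*}
\bigl(|x|^{-\eta}-|x|^{-\eta+\varepsilon}\bigr)\,e^{\sqrt t-c^2/t}.
\end{equation*}
The inequality is checked by cutting at $|x|=t^{3/4}$, well inside the parabolic scale.
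For $|x|\le t^{3/4}$, the potential $V$ is at most $\lambda|x|^{-2}$ plus a
\emph{time-independent} term of lower order, and the first factor absorbs it. For
$|x|\ge t^{3/4}$, the crude bound $V\le Ct^{-3/2}$ is enough, because the logarithmic
derivative of the second factor exceeds $c^2t^{-2}$.

Several ingredients are borrowed. The decomposition $u=U+w$, the weight $|x|^{-\eta}$,
and the idea that $w$ should vanish to high order as $t\to0$ near the origin come
from~\cite{CDNW2,CDNW3}. Monotone iteration of Duhamel's formula is a standard method,
see Weissler~\cite{W}, Robinson and Sier\.z\k{e}ga~\cite{RS} and, for data of either
sign, Laister and Sier\.z\k{e}ga~\cite{LaS}. Differences of two powers are familiar
barriers for Hardy potentials, see e.g.~\cite[Lemma~2.8]{BMR}, and Gaussian weights
such as the one in \eqref{fTheta} below are in the spirit of Aronson~\cite{A}. Our
contribution is to combine them into a single supersolution by means of the cut
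described above.

Sections~\ref{sExp} and~\ref{sLin} contain the facts we need about the exponents and
the Gauss kernel. The supersolution is constructed in Section~\ref{sSuper}, and
Theorem~\ref{eMain} is proved in Section~\ref{sMain}. Theorem~\ref{eAppl} is deduced
from it in Section~\ref{sAppl}. The letter $C$ stands for constants that may depend on
the data, but not on $t$ or $x$.

\section{Elementary inequalities}\label{sExp}

\begin{lem}\label{eExp}
If \eqref{fAlpha} holds, then $0<\lambda\le\frac{(N-2)^2}{4}$, $\rho_0>0$, and
\begin{equation}\label{fExp}
\eta(N-2-\eta)=\lambda,\qquad 0<\eta\le\frac{N-2}{2}<\frac2\alpha<N-2.
\end{equation}
\end{lem}

\begin{proof}
In terms of $k=\frac2\alpha$, condition \eqref{fAlpha} reads
$\frac{N-4}{2}+\sqrt{N-1}\le k<N-2$. Hence $k>\frac{N-2}{2}$ and
$\lambda=(k+2)(N-2-k)>\beta>0$. Moreover,
\begin{equation*}
0\le\Bigl(k-\frac{N-4}{2}\Bigr)^2-(N-1)=\frac{(N-2)^2}{4}-\lambda
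<\frac{(N-2)^2}{4}-\beta=\Bigl(k-\frac{N-2}{2}\Bigr)^2.
\end{equation*}
All the assertions now follow from \eqref{fConst} and \eqref{fRho}.
\end{proof}

\section{The nonhomogeneous heat equation}\label{sLin}

We write $e^{t\Delta}$ for convolution with
$G(t,x)=(4\pi t)^{-\frac N2}e^{-\frac{|x|^2}{4t}}$. The next lemma is standard.

\begin{lem}\label{eLin}
Let $0<T<\infty$, $0<p<N$ and $h(x)=1+|x|^{-p}$. If $w_0\in L^\infty(\R^N)$ and $F$ is
a measurable function on $Q_T$ with $|F|\le Ch$, then
\begin{equation*}
W(t)=e^{t\Delta}w_0+\int_0^te^{(t-s)\Delta}F(s)\dd s
\end{equation*}
is defined at every point of $Q_T$ by absolutely convergent integrals. Furthermore,
$W\in C(Q_T)$, $\partial_tW-\Delta W=F$ in ${\mathcal D}'((0,T)\times\R^N)$, and
$W(t)\to w_0$ in $L^1_\Loc(\R^N)$ as $t\to0$.
\end{lem}

\begin{proof}
If $|y|\ge\frac{|x|}2$, then $h(y)\le2^ph(x)$. If $|y|\le\frac{|x|}2$, then
$G(\tau,x-y)\le C|x-y|^{-N}\le C|x|^{-N}$. Integrating over these two regions, we find
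\begin{equation}\label{fh}
e^{\tau\Delta}h\le Ch\quad\text{uniformly in }\tau>0.
\end{equation}
So the integrals converge and $|W(t)-e^{t\Delta}w_0|\le Cth$. This gives the initial
condition, as $h\in L^1_\Loc(\R^N)$ and $e^{t\Delta}w_0\to w_0$ in $L^1_\Loc(\R^N)$.

Let $\theta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on
$[2,\infty)$. Define $W_n$ like $W$, with the extra factor $\theta(n(t-s))$ in the time
integral. Then $W_n$ is continuous by dominated convergence, and
$|W-W_n|\le\frac Cnh$ by \eqref{fh}. Hence $W\in C(Q_T)$.

Lastly, if $\zeta\in C_c^\infty((0,T)\times\R^N)$, then
$-\int_s^Te^{(t-s)\Delta}(\partial_t\zeta+\Delta\zeta)(t)\dd t=\zeta(s)$ for
$0\le s<T$. Fubini's theorem, which applies by \eqref{fh}, therefore yields
$-\iint W(\partial_t\zeta+\Delta\zeta)=\iint F\zeta$.
\end{proof}

\section{The supersolution}\label{sSuper}

Throughout this section the hypotheses of Theorem~\ref{eMain} are in force, $M>0$ is
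a fixed number, $r=|x|$, and $0<t<\min\{1,S\}$. We set
\begin{equation}\label{fEps}
\varepsilon=\frac12\min\Bigl\{\frac\rho3,\ \frac2\alpha-\eta\Bigr\}>0
\end{equation}
and fix $0<r_0<\min\{1,\frac\delta2\}$. Choose a positive function
$\psi\in C^\infty(\R^N\setminus\{0\})$ with
\begin{equation*}
\psi=r^{-\eta}-r^{-\eta+\varepsilon}\ \text{ for }r\le r_0,\qquad
\psi=1\ \text{ for }r\ge\tfrac\delta2.
\end{equation*}
Multiplying a cut-off function by a small constant $c>0$, we also obtain
$\chi\in C^\infty(\R^N)$ with
\begin{equation*}
\chi=c\ \text{ for }r\le\tfrac\delta2,\qquad \chi=0\ \text{ for }r\ge\delta,\qquad
|\nabla\chi|\le\tfrac14.
\end{equation*}
We define
\begin{equation}\label{fTheta}
\Theta(t,x)=M\psi(x)\exp\Bigl(\sqrt t-\frac{\chi(x)^2}{t}\Bigr),\qquad
V=(\alpha+1)(|U|+\Theta)^\alpha.
\end{equation}
In view of \eqref{fHyp} and of the inequality $\eta<\frac2\alpha$,
\begin{equation}\label{fCrude}
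\Theta\le C(1+r^{-\eta}),\qquad |U|+\Theta\le C(1+r^{-\frac2\alpha}),\qquad
V\le C(1+r^{-2}).
\end{equation}

\begin{lem}\label{eSuper}
There exists $0<T<\min\{1,S\}$ such that $\partial_t\Theta-\Delta\Theta\ge V\Theta$
on $Q_T$.
\end{lem}

\begin{proof}
Let $P=-\Delta\psi/\psi$. Since $-\Delta r^{-m}=m(N-2-m)r^{-m-2}$ for all $m\in\R$, we
deduce from \eqref{fExp} that
\begin{equation*}
-\Delta\psi=\lambda r^{-2}\psi
+\varepsilon(N-2-2\eta+\varepsilon)\,r^{-\eta+\varepsilon-2},\qquad r\le r_0.
\end{equation*}
Here $N-2-2\eta\ge0$ and $r^{-\eta}\ge\psi$, so that
\begin{equation}\label{fP}
r^2P\ge\lambda+\varepsilon^2r^\varepsilon,\qquad r\le r_0.
\end{equation}
As $P$ is continuous and vanishes for $r\ge\frac\delta2$, it is bounded from below on
$\R^N\setminus\{0\}$.

The gradients of $\psi$ and $\chi$ are never both nonzero, so there is no cross term
in $\Delta\Theta$, and
\begin{equation*}
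\frac{\partial_t\Theta-\Delta\Theta}{\Theta}
=P+\frac1{2\sqrt t}+(1-4|\nabla\chi|^2)\frac{\chi^2}{t^2}
+\frac{2\chi\Delta\chi}{t}+\frac{2|\nabla\chi|^2}{t}.
\end{equation*}
We have $1-4|\nabla\chi|^2\ge\frac34$ and
$\frac{2\chi\Delta\chi}{t}\ge-\frac{\chi^2}{4t^2}-4(\Delta\chi)^2$, while
$4(\Delta\chi)^2\le\frac1{4\sqrt t}$ for small $t$. It is therefore enough to show that
\begin{equation}\label{fGoal}
V\le P+\frac{\chi^2}{2t^2}+\frac1{4\sqrt t}
\end{equation}
for all $x\ne0$ when $t$ is small. We may suppose $t^{3/4}\le r_0$. There is one case
for each term on the right-hand side.

\Case1 $r\le t^{3/4}$. Then $r/\sqrt t\le r^{1/3}$ and $r\le1$. By \eqref{fHyp},
\eqref{fCrude} and \eqref{fEps},
\begin{equation*}
r^{\frac2\alpha}(|U|+\Theta)
\le\beta^{\frac1\alpha}+C\bigl(r^{\frac\rho3}+r^{\frac2\alpha-\eta}\bigr)
\le\beta^{\frac1\alpha}+Cr^{2\varepsilon}.
\end{equation*}
Raising to the power $\alpha$ and recalling that $\beta>0$, we obtain
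$r^2V\le\lambda+Cr^{2\varepsilon}$. Thus $V\le P$ by \eqref{fP}, as soon as
$Ct^{3\varepsilon/4}\le\varepsilon^2$.

\Case2 $t^{3/4}\le r\le\frac\delta2$. Then $\chi=c$. By \eqref{fCrude} and the lower
bound on $P$, we have $V-P\le Ct^{-3/2}$, which is at most $\frac{c^2}{2t^2}$ for
small $t$.

\Case3 $r\ge\frac\delta2$. Then $P=0$, and $V\le C\le\frac1{4\sqrt t}$ for small $t$.

\medskip
In each case the restriction on $t$ does not depend on $x$. This proves \eqref{fGoal}.
\end{proof}

Since $\eta<N-2$, the singularity of $\Theta$ is too weak to contribute to Duhamel's
formula, and Lemma~\ref{eSuper} can be put in integral form.

\begin{lem}\label{eInt}
Let $T$ be as in Lemma~$\ref{eSuper}$, and let $w_0\in L^\infty(\R^N)$ satisfy
$|w_0|\le M1_{\{|x|\ge\delta\}}$ a.e. Then, at every point of $Q_T$,
\begin{equation}\label{fInt}
e^{t\Delta}|w_0|+\int_0^te^{(t-s)\Delta}(V\Theta)(s)\dd s\le\Theta(t).
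\end{equation}
\end{lem}

\begin{proof}
Fix $(t,x)\in Q_T$, and let $I(s)=\int_{\R^N}G(t-s,x-y)\Theta(s,y)\dd y$ for $0<s<t$.
Locally uniformly in $s$, we have
\begin{equation*}
\Theta+|\partial_s\Theta|\le C(1+|y|^{-\eta}),\quad
|\nabla\Theta|\le C|y|^{-\eta-1},\quad |\Delta\Theta|\le C|y|^{-\eta-2}.
\end{equation*}
We differentiate $I$ under the integral sign and apply Green's formula on
$\{|y|>\sigma\}$. The boundary terms are $O(\sigma^{N-2-\eta})$ and disappear as
$\sigma\to0$. Using Lemma~\ref{eSuper}, we obtain
\begin{equation}\label{fIp}
I'(s)=\int_{\R^N}G(t-s,x-y)(\partial_s\Theta-\Delta\Theta)(s,y)\dd y
\ge[e^{(t-s)\Delta}(V\Theta)(s)](x).
\end{equation}
As $s\uparrow t$, $I(s)\to\Theta(t,x)$, because $\Theta$ is continuous at $(t,x)$ and
is dominated by the fixed function $C(1+|y|^{-\eta})\in L^1(\R^N)+L^\infty(\R^N)$. On
the other hand, $\Theta(s,y)\ge M$ for $|y|\ge\delta$. Hence
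$I(s)\ge[e^{(t-s)\Delta}|w_0|](x)$, and the right-hand side tends to
$[e^{t\Delta}|w_0|](x)$ as $s\downarrow0$. Integration of \eqref{fIp} over $(0,t)$
gives \eqref{fInt}.
\end{proof}

\section{Proof of Theorem~\ref{eMain}}\label{sMain}

Let $w_0=u_0-U_0$. Letting $t\to0$ in \eqref{fHyp}, we see that
$|U_0|\le C(1+|x|^{-\frac2\alpha})$ a.e. So by \eqref{fData} there is $M>0$ with
$|w_0|\le M1_{\{|x|\ge\delta\}}$ a.e. For this $M$, take $\Theta$, $V$ and $T$ from
Section~\ref{sSuper}. Let $\Ens$ be the set of measurable functions $w$ on $Q_T$ such
that $|w|\le\Theta$ everywhere.

If $w\in\Ens$, then the mean value theorem and \eqref{fCrude} show that the function
$\Nl(w)$ in \eqref{fEqw} satisfies
\begin{equation}\label{fN}
|\Nl(w)|\le V\Theta\le C(1+|x|^{-2-\eta}).
\end{equation}
Since $2+\eta<N$, Lemma~\ref{eLin} applies to
\begin{equation*}
\Phi(w)(t)=e^{t\Delta}w_0+\int_0^te^{(t-s)\Delta}\Nl(w)(s)\dd s.
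\end{equation*}
By \eqref{fN} and \eqref{fInt}, $\Phi$ maps $\Ens$ into itself. It preserves order,
because $G>0$ and $\xi\mapsto|\xi|^\alpha\xi$ is increasing on $\R$.

Set $w_1=\Theta$ and $w_{n+1}=\Phi(w_n)$ for $n\ge1$. Then $w_2\le w_1$, and by
induction
\begin{equation*}
\Theta=w_1\ge w_2\ge w_3\ge\dots\ge-\Theta.
\end{equation*}
Thus $w_n$ converges pointwise to some $w\in\Ens$. By \eqref{fN}, \eqref{fInt} and
dominated convergence, $w=\Phi(w)$ everywhere on $Q_T$. Lemma~\ref{eLin} now shows that
$w$ is continuous on $Q_T$, solves \eqref{fEqw} in ${\mathcal D}'((0,T)\times\R^N)$,
and tends to $w_0$ in $L^1_\Loc(\R^N)$ as $t\to0$.

Consequently, $u=U+w$ belongs to $C(Q_T)$ and satisfies \eqref{fEq} and \eqref{fInit}.
Finally, $|w|\le\Theta$ and \eqref{fCrude} give \eqref{fBound}, as well as
$|u|^{\alpha+1}\le C(1+|x|^{-2-\frac2\alpha})$. The last function is locally integrable
by \eqref{fExp}, so $u\in L^{\alpha+1}_\Loc((0,T)\times\R^N)$. \qed

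\section{Proof of Theorem~\ref{eAppl}}\label{sAppl}

We check that $U$ solves \eqref{NLH} and satisfies the hypotheses of
Theorem~\ref{eMain} with $S=1$. The asymptotic properties of $f$ involved are known,
see \cite{SW} and \cite[Section~7]{CDNW3}. They can be obtained quickly here, since any
$\rho>0$ will do. In the Emden--Fowler variables $s=\log r$,
$v(s)=r^{\frac2\alpha}f(r)$, equation \eqref{fProf} becomes
\begin{equation}\label{fv}
v''+b(s)v'+|v|^\alpha v-\beta v=0,\qquad b(s)=\frac a2e^{2s}-\gamma,
\end{equation}
where $\gamma=\frac4\alpha-N+2>0$.

\Step1 Behavior as $r\to0$. The function $z=v-\beta^{\frac1\alpha}$ tends to $0$ as
$s\to-\infty$. It therefore solves a linear equation $z''+b(s)z'+q(s)z=0$ in which
$b\to-\gamma$ and $q\to\alpha\beta$ as $s\to-\infty$. Both roots of
$\xi^2-\gamma\xi+\alpha\beta$ have positive real part. Hence there are a positive
definite quadratic form $E$ in $(z,z')$ and a number $\rho>0$ such that $E'\ge4\rho E$
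along solutions of the limiting equation. Along our solution, $E'\ge2\rho E$ for $s$
near $-\infty$. So $E\le Ce^{2\rho s}$ there, and
\begin{equation}\label{fRate}
|r^{\frac2\alpha}f(r)-\beta^{\frac1\alpha}|\le Cr^\rho,\qquad 0<r\le1.
\end{equation}

\Step2 The case $a=0$. The energy $\frac12|f'|^2+\frac1{\alpha+2}|f|^{\alpha+2}$ is
nonincreasing, so $f$ is bounded on $[1,\infty)$. This gives \eqref{fHyp} for
$|x|\ge1$. For $|x|\le1$, it follows from \eqref{fRate}, because $|x|+\sqrt t\le2$.

\Step3 The case $a=1$. For large $s$ we have $b(s)\ge2+\frac14e^{2s}$. In this range,
$\frac12|v'|^2+\frac1{\alpha+2}|v|^{\alpha+2}-\frac\beta2v^2$ is nonincreasing, so $v$
is bounded and $|v''+bv'|\le C$ by \eqref{fv}. The function $y=Ke^{-2s}$ satisfies
$y'+by\ge\frac K4$ there. Taking $K$ large, we get $|v'|\le Ke^{-2s}$ by comparison.
Thus $v$ has a finite limit $\mu$ at $+\infty$. Together with \eqref{fRate}, this shows
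that
\begin{equation*}
|r^{\frac2\alpha}f(r)-\beta^{\frac1\alpha}|\le C\Bigl(\frac r{1+r}\Bigr)^\rho,
\qquad r>0.
\end{equation*}
The choice $r=|x|/\sqrt t$ gives \eqref{fHyp}, and $U(t)\to U_0$ in $L^1_\Loc(\R^N)$ by
dominated convergence.

\Step4 Conclusion. In both cases $U$ is a classical solution of \eqref{NLH} on $Q_1$,
and $|U|\le C(1+|x|^{-\frac2\alpha})$. We test the equation against
$\zeta(t,x)\theta(n|x|)$, where $\zeta\in C_c^\infty((0,1)\times\R^N)$ and $\theta$ is
as in the proof of Lemma~\ref{eLin}. The terms containing derivatives of $\theta$ are
$O(n^{2+\frac2\alpha-N})$, so they tend to $0$ as $n\to\infty$. The other terms
converge, since $|U|^{\alpha+1}$ is locally integrable. Hence $U$ solves \eqref{NLH} in
${\mathcal D}'((0,1)\times\R^N)$. It remains to apply Theorem~\ref{eMain} and
Remark~\ref{eRem}. \qed

\end{document}
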